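\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Risk}{\mathrm{Risk}}

\title{A Short Proof of the Detection Threshold for Sparse Fields\\ in Ferromagnetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee and Ray showed that, in a ferromagnetic Ising model on $n$ sites with bounded interactions and summable correlations, an $s$-sparse external field of strength $A$ can be detected if and only if $s\tanh(A)\gg\sqrt n$. We give a short proof that relies on no outside result. For a suitable prior the likelihood ratio is bounded pointwise by the exponential of a sum of spins, and this settles the lower bound for all $s$ and $A$ at once. The proof gives explicit finite sample bounds and needs only that the null variance of the total magnetization is $O(n)$. It extends to the plus phase on lattices, where we also replace the percolation proof of finite volume correlation decay by a comparison with infinite volume.
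\end{abstract}

\section{Introduction}

We observe one configuration $X\in\{\pm1\}^n$ from the Ising model
\begin{equation}\label{eq:model}
\P_{\mu}(X=x)=\frac{1}{Z(\mu)}\exp\Big(\frac{\beta}{2}x^\top Qx+\mu^\top x\Big),
\end{equation}
where $Q$ is symmetric with zero diagonal, $\beta$ is the inverse temperature, and $\mu\in\R^n$ is an unknown external field. Given $1\le s\le n$ and $A>0$, let $\Xi(s,A)$ consist of the vectors with exactly $s$ nonzero coordinates, each at least $A$. The problem is to test
\begin{equation}\label{eq:problem}
H_0:\mu=0\quad\text{against}\quad H_1:\mu\in\Xi(s,A).
\end{equation}
A test $T:\{\pm1\}^n\to\{0,1\}$ is judged by
\[
\Risk(T)=\P_0(T=1)+\sup_{\mu\in\Xi(s,A)}\P_\mu(T=0).
\]
A sequence of tests is \emph{asymptotically powerful} if its risk tends to zero.

For independent spins the threshold for detection is $s\tanh(A)\asymp\sqrt n$. Two papers established the same threshold under dependence.
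\begin{itemize}
\item Mukherjee, Mukherjee and Yuan \cite{MMY} treated the cycle, the non-critical Curie--Weiss model, and nearly regular graphs of large degree at high temperature. They weight each alternative by its partition function, which makes the likelihood ratio test a test based on $\sum_iX_i$. A lower bound then requires two estimates on $\sum_iX_i/\sqrt n$: it must exceed every fixed level with non-vanishing probability under the null, and its upper tail must be tight under the alternatives.
\item Mukherjee and Ray \cite{MR} proved these two estimates for all ferromagnetic models satisfying Condition (D) below, and so obtained their main theorem. The first estimate comes from a change of measure and Holley's inequality. The second splits into the cases $s\gtrsim\sqrt n$ and $s\ll\sqrt n$. In the latter case the spins carrying the signal are conditioned to be $+1$, and a bound on $Q$ controls the field this induces.
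\end{itemize}
We know of no other proof of that theorem. The later papers \cite{DMMY,BMR} study structured alternatives, with lower bounds built on families of disjoint supports, and do not cover \eqref{eq:problem}.

Here we keep the weighting of \cite{MMY} but need neither estimate. The contents of the note are as follows.
\begin{enumerate}[(I)]
\item We prove the main theorem of \cite{MR} under a weaker hypothesis and with explicit constants. The key step is the pointwise bound \eqref{eq:key}, which in effect trades a sparse field of arbitrary strength for a dense field of strength about $s\tanh(A)/n$. There are no cases to distinguish. The two classical correlation inequalities we use are proved in full.
\item We recover the lattice results of \cite{MR} away from criticality. The lower bound in the plus phase needs no central limit theorem. The passage from infinite to finite volume needs no random cluster model.
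\end{enumerate}

\subsection{Organization}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:background} proves the correlation inequalities, and Section~\ref{sec:proofs} proves the results. The entire proof of the main theorem consists of Section~\ref{sec:background} and Section~\ref{sec:proofmain}.

\subsection{Notation}
We suppress $(\beta,Q)$ and write $\E_\mu,\Var_\mu,\Cov_\mu$ for moments under $\P_\mu$. Inequalities between vectors are coordinatewise, and $\one_S$ is the indicator vector of $S\subseteq[n]=\{1,\dots,n\}$. Throughout,
\[
M=\sum_{i=1}^nX_i,\qquad V=\Var_0(M),\qquad \tau=\tanh(A).
\]
Spin flip symmetry gives $\E_0X=0$. In asymptotic statements $\beta,Q,s,A$ may depend on $n$. We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded, and $a_n\gg b_n$ if $a_n/b_n\to\infty$.

\section{Main Results}\label{sec:main}

\subsection{General Graphs}
The hypotheses of \cite{MR} are the following.

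\begin{defn}
The pair $(\beta,Q)$ is \emph{ferromagnetic} if $\beta Q_{ij}\ge0$ for all $i,j$. It satisfies \emph{Condition (D)} if, for a constant $C$ not depending on $n$,
\[
\max_i\sum_j|Q_{ij}|\le C\qquad\text{and}\qquad\max_i\sum_j\Cov_0(X_i,X_j)\le C .
\]
\end{defn}

\begin{theorem}\label{thm:main}
Let $(\beta,Q)$ be ferromagnetic, $1\le s\le n$ and $A>0$.
\begin{enumerate}
\item Every test $T$ satisfies $\ \Risk(T)\ge\big(1+\exp(8s^2\tau^2V/n^2)\big)^{-1}$.
\item For $0<t\le s\tau/2$, the test that rejects when $M\ge t$ has risk at most $2V/t^2$.
\end{enumerate}
In particular, suppose that $V=O(n)$, as is the case under Condition (D). If $\tanh(A)\lesssim\sqrt n/s$, then no test is asymptotically powerful. If $\tanh(A)\gg\sqrt n/s$, then a test that rejects for large $M$ is asymptotically powerful.
\end{theorem}

We add three comments.
\begin{enumerate}[(i)]
\item Under Condition (D), the last two sentences are the main theorem of \cite[Section 2.1]{MR}. We use no bound on $Q$, and we use the row sums of the covariance matrix only through their average $V/n$. Graphs with unbounded degrees are therefore allowed.
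\item As in \cite{MR}, the test needs no knowledge of $\beta$ or $Q$. One may take $t=r_n\sqrt n$ for any $r_n\to\infty$ with $r_n\le s\tau/(2\sqrt n)$.
\item Several ingredients are borrowed. The weighting of the prior is from \cite{MMY}, and putting one signal in each of $s$ blocks is a standard device in sparse minimax problems. Part 2 is the mean and variance argument of \cite{MR}, with a direct bound on the mean. For the constant field ($s=n$), a second moment bound through the GHS inequality appears in the proof of the estimation bound in \cite{MR}. What we add is \eqref{eq:key}, which lets a bound of that kind handle every $s$ and $A$.
\end{enumerate}

\subsection{Nearest Neighbor Interactions}
Fix $d$ and $\beta\geq0$. Let $\Lambda\subset\Z^d$ be a cube with $n$ sites and let $Q_{ij}=\one(\|i-j\|_1=1)$. Write $\partial\Lambda$ for the sites of $\Lambda$ with a neighbor outside it, and $\Lambda^\circ=\Lambda\setminus\partial\Lambda$. Let $\P^+_\mu$ be $\P_\mu$ conditioned on $X_i=1$ for all $i\in\partial\Lambda$. We add a subscript $\Lambda$ when the cube matters. The infinite volume plus state $\langle\cdot\rangle^+$ is the limit of $\E^+_{\Lambda,0}$ as $\Lambda\uparrow\Z^d$, and $\beta_c$ is the critical inverse temperature.

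In this subsection only, we quote the following infinite volume theorems. There are $c,C>0$, depending on $\beta$ and $d$, such that for all $i,j\in\Z^d$,
\begin{align}
\langle X_iX_j\rangle^+&\le e^{-c\|i-j\|_1}&&\text{if }\beta<\beta_c,\label{eq:high}\\
\langle X_iX_j\rangle^+-\langle X_i\rangle^+\langle X_j\rangle^+&\le Ce^{-c\|i-j\|_1}&&\text{if }\beta>\beta_c.\label{eq:low}
\end{align}
For \eqref{eq:high} see \cite{ABF,DT}. The bound \eqref{eq:low} is \cite[Theorem 1.1]{DGR} for $d\ge3$, and is classical for $d=2$ (see \cite[Section 1.1]{DGR}).

Mukherjee and Ray also rely on the infinite volume theory. At low temperature they transfer it to a cube by adapting the coarse graining and coupling of \cite{DGR}. Monotonicity in the volume makes this unnecessary. That monotonicity is a routine consequence of classical inequalities, and we claim no novelty for it.

\begin{theorem}\label{thm:decay}
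For every cube $\Lambda$ and all $i,j\in\Lambda$, with $c,C$ as above,
\[
\Cov_{\Lambda,0}(X_i,X_j)\le e^{-c\|i-j\|_1}\ \ \text{if }\beta<\beta_c,\qquad
\Cov^+_{\Lambda,0}(X_i,X_j)\le Ce^{-c\|i-j\|_1}\ \ \text{if }\beta>\beta_c .
\]
\end{theorem}

This is the correlation decay theorem of \cite{MR}, with the prefactor and the rate written as separate constants. For $\beta<\beta_c$ it gives $V=O(n)$, so Theorem~\ref{thm:main} applies. For $\beta>\beta_c$ we have the following.

\begin{prop}\label{prop:plus}
Let $\beta>\beta_c$ and consider \eqref{eq:problem} under $\P^+_\mu$.
\begin{enumerate}
\item If $s\tau\lesssim\sqrt n$, then no test is asymptotically powerful.
\item If $s\tau\gg\sqrt n$, then a test that rejects for large $M-\E_0^+M$ is asymptotically powerful against the alternatives supported in $\Lambda^\circ$.
\end{enumerate}
\end{prop}

Some restriction is needed in part 2, because a field on $\partial\Lambda$ does not change the law.

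\section{Technical Background}\label{sec:background}

Part (a) of the next lemma is the first Griffiths inequality \cite{G}. The upper bound in part (b) is a form of the GHS inequality \cite{GHS}. We include the proof, which for (b) is the four copy argument of Ellis and Monroe \cite{EM}.

\begin{lemma}\label{lem:corr}
Let $(\beta,Q)$ be ferromagnetic and $\mu\ge\nu\ge0$. Then
\begin{enumerate}[(a)]
\item $\E_\mu\prod_{i\in S}X_i\ge0$ for every $S\subseteq[n]$;
\item $0\le\Cov_\mu(X_i,X_j)\le\Cov_\nu(X_i,X_j)$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent bounded random vectors, each with all its mixed moments nonnegative. If $f$ and $H$ are polynomials in their coordinates with nonnegative coefficients, then expanding the exponential gives
\begin{equation}\label{eq:pos}
\E\big[fe^{H}\big]\ge0 .
\end{equation}
Applied to $n$ independent uniform signs, this is (a).

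For (b), let $X,X'\sim\P_\mu$ and $Y,Y'\sim\P_\nu$ be independent. At each site make the orthogonal change of variables
\[
\begin{pmatrix}u_i\\v_i\\w_i\\z_i\end{pmatrix}
=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\-1&1&1&-1\end{pmatrix}
\begin{pmatrix}X_i\\X'_i\\Y_i\\Y'_i\end{pmatrix}.
\]
The image of $\{\pm1\}^4$ consists of the eight vectors with one entry $\pm2$ and the others zero, and the eight sign vectors whose entries have product $1$. The uniform law on this set has nonnegative mixed moments. Indeed, it is invariant under changing the signs of any two coordinates, so a moment vanishes unless the four exponents have the same parity. In that case the monomial is a square, or a square times $u_iv_iw_iz_i\ge0$.

With respect to the product of these uniform laws, $(u,v,w,z)$ has density proportional to $e^H$, where
\[
H=\tfrac\beta2\big(u^\top Qu+v^\top Qv+w^\top Qw+z^\top Qz\big)+(\mu+\nu)^\top u+(\mu-\nu)^\top v .
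\]
All coefficients of $H$ are nonnegative. Since $X-X'=w-z$ and $Y-Y'=w+z$, \eqref{eq:pos} yields
\begin{align*}
\Cov_\nu(X_i,X_j)&=\tfrac12\E\big[(w_i+z_i)(w_j+z_j)\big]\ge0,\\
\Cov_\nu(X_i,X_j)-\Cov_\mu(X_i,X_j)&=\E\big[w_iz_j+z_iw_j\big]\ge0 .
\end{align*}
The first line with $\nu=\mu$ gives the remaining inequality.
\end{proof}

Part (b) implies a sub-Gaussian bound, of a type that goes back to Newman \cite{N}:
\begin{equation}\label{eq:subg}
\E_0\exp\big(a^\top(X-\E_0X)\big)\le\exp\big(\tfrac12\|a\|_\infty^2V\big)\qquad\text{for all }a\ge0 .
\end{equation}
To see this, note that $\psi(t)=\log\E_0\exp(ta^\top(X-\E_0X))$ has $\psi(0)=\psi'(0)=0$, and that $\psi''(t)=\Var_{ta}(a^\top X)\le\|a\|^2_\infty V$ for $t\ge0$.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
Both parts use the identity $e^{hx}=\cosh(h)\,(1+x\tanh h)$ for $x=\pm1$.

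\paragraph{Upper bound.}
Let $\mu\in\Xi(s,A)$ and $i\in[n]$. Let $y$ be the mean of $X_i$ when $\mu_i$ is replaced by $0$, so that $y\ge0$ by Lemma~\ref{lem:corr}(a). Then
\begin{equation}\label{eq:mean}
\E_\mu X_i=\frac{y+\tanh\mu_i}{1+y\tanh\mu_i}\ge\tanh\mu_i .
\end{equation}
Hence $\E_\mu M\ge s\tau\ge2t$, while $\Var_\mu(M)\le V$ by Lemma~\ref{lem:corr}(b). By Chebyshev's inequality, $\P_0(M\ge t)$ and $\P_\mu(M<t)$ are each at most $V/t^2$.

\paragraph{Lower bound.}
Fix disjoint blocks $B_1,\dots,B_s\subseteq[n]$ of size $k=\lfloor n/s\rfloor\ge n/(2s)$, and call their union $U$. Let $S$ range over the $k^s$ sets that consist of one site from each block. The field $A\one_S$ lies in $\Xi(s,A)$, and its likelihood ratio with respect to $\P_0$ is $g_S/\E_0g_S$, where
\[
g_S(x)=\prod_{i\in S}(1+\tau x_i).
\]
Expanding the product and applying Lemma~\ref{lem:corr}(a) gives $\E_0g_S\ge1$.

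Let $\bar\P$ be the mixture of the laws $\P_{A\one_S}$ with weights proportional to $\E_0g_S$. Its likelihood ratio $L=d\bar\P/d\P_0$ satisfies
\begin{equation}\label{eq:key}
L=\frac{\sum_Sg_S}{\sum_S\E_0g_S}\le\frac1{k^s}\sum_Sg_S
=\prod_{r=1}^s\Big(1+\frac\tau k\sum_{i\in B_r}X_i\Big)\le\exp\Big(\frac\tau k\sum_{i\in U}X_i\Big).
\end{equation}
Therefore \eqref{eq:subg}, with $a=(2\tau/k)\one_U$, gives
\begin{equation}\label{eq:second}
\E_0L^2\le\exp(2\tau^2V/k^2)\le\exp(8s^2\tau^2V/n^2).
\end{equation}
For any test $T$ we conclude, using Jensen's inequality under $\bar\P$ in the last step, that
\begin{equation}\label{eq:risk}
\Risk(T)\ge\P_0(T=1)+\bar\P(T=0)\ge\E_0\min(1,L)\ge\E_0\frac{L}{1+L}=\bar\E\frac1{1+L}\ge\frac1{1+\E_0L^2}.
\end{equation}

\paragraph{Asymptotic statement.}
Suppose $V\le Cn$, which follows from Condition (D) by summing over $i$. If $s\tau\le K\sqrt n$, then every test has risk at least $1/(1+e^{8CK^2})$. If $s\tau\gg\sqrt n$, take $t=r_n\sqrt n$ as in comment (ii). The risk is then at most $2C/r_n^2\to0$. \qed

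\subsection{Proof of Theorem \ref{thm:decay}}
Conditioning a set of spins to be $+1$ is the limit of adding a field $h\to\infty$ on that set. So Lemma~\ref{lem:corr} holds with the plus boundary condition, and part (b) shows that such conditioning cannot increase a covariance.

Let $\Delta$ be a cube with $\Lambda\subseteq\Delta^\circ$. If we condition $\P^+_{\Delta,0}$ on all spins outside $\Lambda^\circ$ being $+1$, the spins in $\Lambda$ have law $\P^+_{\Lambda,0}$. Hence
\[
\Cov^+_{\Lambda,0}(X_i,X_j)\le\Cov^+_{\Delta,0}(X_i,X_j).
\]
If instead we set to zero all couplings of $\P^+_{\Delta,0}$ that are not inside $\Lambda$, the spins in $\Lambda$ have law $\P_{\Lambda,0}$. By the second Griffiths inequality \cite[Chapter 3]{FV}, $\E X_iX_j$ is nondecreasing in each coupling when all couplings and fields are nonnegative. Hence
\[
\Cov_{\Lambda,0}(X_i,X_j)=\E_{\Lambda,0}X_iX_j\le\E^+_{\Delta,0}X_iX_j .
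\]
Let $\Delta\uparrow\Z^d$ in these two displays, and apply \eqref{eq:low} and \eqref{eq:high} respectively. \qed

\subsection{Proof of Proposition \ref{prop:plus}}
Theorem~\ref{thm:decay} gives $V^+:=\Var_0^+(M)=O(n)$. Since Lemma~\ref{lem:corr} holds for $\P^+$, so does \eqref{eq:subg}, with $V^+$ in place of $V$. Put $m=\E_0^+X\ge0$. The derivative of $\E^+_\mu X_i$ in $\mu_j$ is a nonnegative covariance, so $\E^+_\mu X\ge m$ for all $\mu\ge0$.

\paragraph{Lower bound.}
For any set $S$ and any $i\notin S$,
\[
\frac{\E^+_0g_{S\cup\{i\}}}{\E^+_0g_S}=1+\tau\,\E^+_{A\one_S}X_i\ge1+\tau m_i .
\]
By induction, $\E_0^+g_S\ge g_S(m)$. Form the mixture as in Section~\ref{sec:proofmain}, and let $\bar X_r$ and $\bar m_r$ be the averages of $X$ and $m$ over $B_r$. In place of \eqref{eq:key} we obtain
\[
L\le\prod_{r=1}^s\frac{1+\tau\bar X_r}{1+\tau\bar m_r}
\le\exp\Big(\sum_{r=1}^s\frac{\tau(\bar X_r-\bar m_r)}{1+\tau\bar m_r}\Big)=\exp\big(b^\top(X-m)\big),
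\]
where $0\le b_i\le\tau/k$ for all $i$. Now \eqref{eq:subg} with $a=2b$ gives \eqref{eq:second} with $V^+$ in place of $V$, and \eqref{eq:risk} proves part 1.

\paragraph{Upper bound.}
Let $\mu\in\Xi(s,A)$ be supported in $\Lambda^\circ$. The equality in \eqref{eq:mean} holds for $\P^+$, now with $y\ge m_i$, and the fraction there is increasing in $y$. Thus
\[
\E^+_\mu X_i-m_i\ge\frac{(1-m_i^2)\tanh\mu_i}{1+m_i\tanh\mu_i}\ge(1-m_i)\tanh\mu_i .
\]
For $i\in\Lambda^\circ$, conditioning on the neighbors of $i$ shows that $1-m_i\ge\kappa:=1-\tanh(2d\beta)>0$. So $\E_\mu^+M-\E_0^+M\ge\kappa s\tau$, and $\Var^+_\mu(M)\le V^+$ by Lemma~\ref{lem:corr}(b). By Chebyshev's inequality, the test that rejects when $M-\E_0^+M\ge\kappa s\tau/2$ has risk at most $8V^+/(\kappa s\tau)^2$ against these alternatives. This tends to zero. \qed

\end{document}
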